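\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Coker}{\mathrm{Coker}}
\newcommand{\Modr}{\mathrm{Mod}\text{-}}

\begin{document}

\title{Silting Objects and Finite Type}
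\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a negative answer to the question whether every silting object in the derived category of a ring is of finite type. Over an arbitrary field we construct an algebra with three generators whose derived category has continuum many pairwise inequivalent silting objects which are not of finite type. We also show that, over any ring, silting objects are of countable type and their character duals are cosilting.
\end{abstract}

\maketitle

\section{Introduction}

Large silting objects were introduced in \cite{NSZ} and \cite{PV} as a common framework for tilting modules and for the $t$-structures which they induce (see \cite{An} for a survey). A central theorem of Bazzoni, Herbera and \v S\v tov\'\i\v cek \cite{BH,BS} says that every tilting module is of finite type, so its tilting class is determined by finitely presented modules. Marks and Vit\'oria \cite{MV} extended this theorem to silting objects which are bounded complexes of projective modules. For unbounded silting objects finite type has been imposed as a hypothesis, for instance in the silting-cosilting duality and in the classification results of Angeleri H\"ugel and Hrbek \cite{AH}. Whether the hypothesis is automatic has remained an open problem. Cosilting $t$-structures need not be compactly generated \cite{MV}, but, as far as we know, no silting object which is not of finite type has been found in any compactly generated triangulated category.

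Here we construct such objects in derived categories of rings (Theorem \ref{main}), and the ring can be chosen to be a finitely generated algebra over any field (Corollary \ref{affine}). Their character duals are cosilting objects whose $t$-structures are not compactly generated (Corollary \ref{dual}). In the positive direction, we deduce from a theorem of \v Saroch \cite{Sa} that every silting object over a ring is of countable type and has a cosilting character dual (Theorem \ref{countable}). For tilting modules, countable type is due to \v S\v tov\'\i\v cek and Trlifaj \cite{ST}. Thus it is the passage from countable to finite type which fails for unbounded complexes. The counterexample does not depend on Section \ref{sec-countable}.

To control all compact objects at once we use an obstruction to finite type (Proposition \ref{obstruction}). We phrase its proof in terms of the class $\CB_\zeta$ which Breaz and Pop \cite{BP} attach to a map $\zeta$ between injective modules. We take for $\zeta$ the character dual of the first differential of a compact object. The objects to which we apply the obstruction are obtained from a tilting module of the kind studied by Angeleri H\"ugel and S\'anchez \cite{AS}, by moving its summands into different degrees. The idea of building silting objects from shifted pieces of ring epimorphisms is taken from \cite{AH}. Our shifts tend to $+\infty$, and we use Koszul duality \cite{BGS} to transport the result to a ring with identity.

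Rings are associative and, unless they are called rings with enough idempotents, they have an identity. Modules are right modules when no side is mentioned, and $\N=\{0,1,2,\dots\}$. We write $\D(R)$ for the unbounded derived category of $\Modr R$, and $\D^{\leq n}$ for the class of complexes with no cohomology in degrees greater than $n$. The compact objects of $\D(R)$ are, up to isomorphism, the bounded complexes of finitely generated projective modules. For a class $\CS$ of objects we put
$$\CS^{\perp_{>0}}=\{X\mid \Hom(S,X[n])=0 \text{ for all } S\in\CS \text{ and all } n>0\},$$
and the classes $\CS^{\perp_{\leq 0}}$, $\CS^{\perp_0}$, ${}^{\perp_{>0}}\CS$ and ${}^{\perp_{\leq 0}}\CS$ are defined in the same manner. The character dual $\Hom_\Z(M,\Q/\Z)$ is denoted by $M^+$; on complexes it is taken termwise.

\section{The Class $\CB_\zeta$ of a Compact Object}

\begin{definition}
Let $T$ and $C$ be objects of a triangulated category with products and coproducts.
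\begin{enumerate}[(1)]
\item $T$ is {\sl silting} if $(T^{\perp_{>0}},T^{\perp_{\leq 0}})$ is a $t$-structure. Two silting objects $T$ and $T'$ are {\sl equivalent} if $T^{\perp_{>0}}=T'^{\perp_{>0}}$.
\item $C$ is {\sl cosilting} if $({}^{\perp_{\leq 0}}C,{}^{\perp_{>0}}C)$ is a $t$-structure.
\item A silting object $T$ is {\sl of finite type} if $T^{\perp_{>0}}=\CS^{\perp_{>0}}$ for a set $\CS$ of compact objects.
\end{enumerate}
\end{definition}

Since $T^{\perp_{>0}}$ is closed under $[1]$, it would be equivalent to ask in (3) that $T^{\perp_{>0}}=\CS^{\perp_0}$ for a set $\CS$ of compact objects. We will recognize (co)silting objects by the following criterion.

\begin{proposition}\label{criterion}\cite{Br}
An object $T$ is silting if and only if $T^{\perp_{>0}}$ contains $T$ and is closed under coproducts, and $X=0$ is the only object with $\Hom(T,X[n])=0$ for all $n\in\Z$. Cosilting objects are characterized by the dual conditions.
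\end{proposition}

Following \cite{BP}, to a homomorphism $\zeta$ between injective left $R$-modules we associate the class
$$\CB_\zeta=\{Y\mid \Hom_R(Y,\zeta)\text{ is surjective}\}$$
of left $R$-modules. The first two statements below are special cases of what is proved in \cite[Lemma 2.3 and Proposition 3.6]{BP}, apart from a finiteness assumption which is not needed here.

\begin{lemma}\label{Bzeta}
Let $d:P\to P'$ be a homomorphism of finitely generated projective modules, and let $\zeta=d^+$.
\begin{enumerate}[{\rm (1)}]
\item Every submodule of a module from $\CB_\zeta$ lies in $\CB_\zeta$.
\item If $M$ is a module such that $\Hom_R(d,M)$ is surjective, then $M^+\in\CB_\zeta$.
\item If $\CB_\zeta$ contains all simple left modules, then $d$ is a split monomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d^*=\Hom_R(d,R)$. We have natural isomorphisms $\Hom_R(Y,\zeta)\cong(d\otimes_RY)^+$ and $d\otimes_RY\cong\Hom_R(d^*,Y)$. Hence
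$$Y\in\CB_\zeta\iff d\otimes_RY\text{ is injective}\iff\Hom_R(\Coker(d^*),Y)=0.$$
This gives (1), and (2) follows from $d\otimes_RM^+\cong\Hom_R(d,M)^+$. Under the hypothesis of (3), the finitely generated module $\Coker(d^*)$ has no simple quotient, so it is zero. Then $d^*$ is a split epimorphism, and $d$ is a split monomorphism.
\end{proof}

\begin{proposition}\label{obstruction}
Let $T$ be a silting object in $\D(R)$ and $\CU=T^{\perp_{>0}}$. Suppose that for every simple left $R$-module $Y$ there is $X\in\CU\cap\D^{\leq 0}$ such that $H^0(X)\otimes_RY\neq 0$. If $T$ is of finite type, then $\D^{\leq 0}\subseteq\CU$.
\end{proposition}

\begin{proof}
Let $\CU=\CS^{\perp_{>0}}$, where $\CS$ consists of compact objects, and let $C\in\CS$. Represent $C$ by a bounded complex of finitely generated projective modules with $C^n=0$ for $n<-m$, where $m\geq 0$ is as small as possible. Note that $\Hom(C,-)$ vanishes on $\D^{\leq -m-1}$. It is therefore enough to prove that $m=0$.

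Assume that $m>0$. Let $d:C^{-m}\to C^{-m+1}$ be the differential, and put $\zeta=d^+$. Given a simple left module $Y$, choose $X$ as in the hypothesis. The fibre of $X[m]\to H^0(X)[m]$ belongs to $\D^{\leq -m-1}$, hence
$$0=\Hom(C,X[m])\cong\Hom(C,H^0(X)[m])\cong\Coker\,\Hom_R(d,H^0(X)).$$
By Lemma \ref{Bzeta}(2) we have $H^0(X)^+\in\CB_\zeta$. Moreover, $Y$ embeds in $H^0(X)^+$, because
$$\Hom_R(Y,H^0(X)^+)\cong(H^0(X)\otimes_RY)^+\neq 0.$$
So $Y\in\CB_\zeta$ by Lemma \ref{Bzeta}(1). Now Lemma \ref{Bzeta}(3) shows that $d$ splits. We can then cancel the term $C^{-m}$, which contradicts the choice of $m$.
\end{proof}

We will pass twice from a ring without identity to a ring with identity. A ring $I$ has {\sl enough idempotents} if $I=\bigoplus_uf_uI=\bigoplus_uIf_u$ for a family of orthogonal idempotents $f_u$. In this case $\Modr I$ denotes the category of {\sl unitary} modules, that is, of modules $M=MI$, and $\D(I)$ is its derived category.

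\begin{lemma}\label{ideal}
Let $I$ be a ring with enough idempotents which is a two-sided ideal of a ring $R$.
\begin{enumerate}[{\rm (1)}]
\item $I=\bigoplus_uf_uR$, and $\Modr I$ is the full subcategory of $\Modr R$ formed by the modules $M$ with $M=MI$.
\item The functor $M\mapsto MI=\bigoplus_uMf_u$ is exact and commutes with direct sums and direct limits.
\item For $N\in\Modr I$, $M\in\Modr R$, $Y\in\D(I)$ and $X\in\D(R)$ we have
$$\Ext^1_R(N,M)\cong\Ext^1_I(N,MI),\qquad \Hom_{\D(R)}(Y,X)\cong\Hom_{\D(I)}(Y,XI).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Since $I$ is an ideal, $f_uR=f_uI$. The action of $I$ on a unitary module extends uniquely to $R$ by $mr=m(fr)$, where $f$ is a finite sum of distinct $f_u$ with $mf=m$. This proves (1), and (2) is clear. The functor in (2) is right adjoint to the inclusion $\Modr I\to\Modr R$. Both functors are exact, so they remain adjoint on derived categories, and (3) follows.
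\end{proof}

\section{Silting Objects are of Countable Type}\label{sec-countable}

A complex is {\sl dg-projective} if its terms are projective and every chain map from it to an acyclic complex is null-homotopic. We say that a silting object $T$ of $\D(R)$ is {\sl of countable type} if $T^{\perp_{>0}}=\CS^{\perp_{>0}}$ for a set $\CS$ of dg-projective complexes with countably generated terms.

A class of modules is {\sl definable} when it is closed under products, direct limits and pure submodules. We need the following theorem. Its proof involves a counting argument with almost disjoint sets, of the same kind as the one which gives the pure-injectivity of cotilting and cosilting modules in \cite{Ba} and \cite{BP}.

\begin{theorem}\label{saroch}\cite[Theorem 6.1]{Sa}
Let $(\CA,\CL)$ be a cotorsion pair of modules over a ring, and suppose that $\CL$ is closed under direct limits. Then $\CL$ is definable, and there is a set $\CA_0\subseteq\CA$ of countably presented modules such that
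$$\CL=\{M\mid\Ext^1(A,M)=0\text{ for all }A\in\CA_0\}.$$
\end{theorem}

The next lemma is a well-known property of aisles.

\begin{lemma}\label{limits}
Let $T$ be a silting object in $\D(R)$. If $(X_i)$ is a direct system of complexes from $\CU=T^{\perp_{>0}}$, then $\varinjlim X_i\in\CU$.
\end{lemma}

\begin{proof}
Let $B$ be the direct sum totalization of the bar complex
$$\cdots\to\bigoplus_{i_0<i_1<i_2}X_{i_0}\to\bigoplus_{i_0<i_1}X_{i_0}\to\bigoplus_{i_0}X_{i_0}.$$
The augmentation $B\to\varinjlim X_i$ is the direct limit of the augmentations for the subsystems $\{i'\mid i'\leq i\}$. These are homotopy equivalences, so $B\cong\varinjlim X_i$ in $\D(R)$.

The complex $B$ is the union of a chain $0=B_{-1}\subseteq B_0\subseteq B_1\subseteq\cdots$ in which $B_n/B_{n-1}$ is a direct sum of complexes $X_i[n]$. The class $\CU$ is closed under coproducts, extensions and $[1]$. Hence it contains all $B_n$, and also $B$, which is isomorphic to the cone of an endomorphism of $\bigoplus_nB_n$.
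\end{proof}

\begin{theorem}\label{countable}
Let $R$ be a ring, let $T$ be a silting object in $\D(R)$, and put $\CU=T^{\perp_{>0}}$ and $\CV={}^{\perp_{>0}}(T^+)$. The following are true:
\begin{enumerate}[{\rm (1)}]
\item $T$ is of countable type.
\item $T^+$ is a cosilting object in $\D(R^{\mathrm{op}})$, and $\CU=\{X\mid X^+\in\CV\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $J$ be the path ring over $R$ of the quiver $\cdots\to\bullet\to\bullet\to\cdots$, modulo the paths of length two. It has enough idempotents, and its unitary right (left) modules are the complexes of right (left) $R$-modules. We apply Lemma \ref{ideal} to the ring $\widetilde R=\Z\oplus J$ obtained by adjoining an identity. For a dg-projective complex $Y$ and an $\widetilde R$-module $M$ we get
\begin{equation}\label{ext}
\Ext^1_{\widetilde R}(Y,M)\cong\Ext^1_J(Y,MJ)\cong\Hom_{\D(R)}(Y,(MJ)[1]).
\end{equation}
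We may assume that $T$ is dg-projective. By \eqref{ext}, the class $\CL=\{M\mid MJ\in\CU\}$ is the right-hand class of the cotorsion pair $(\CA,\CL)$ in $\Modr\widetilde R$ generated by the complexes $T[-n]$, $n\geq 0$. By Lemma \ref{limits} it is closed under direct limits, so Theorem \ref{saroch} applies.

(1) Let $A\in\CA_0$. By \cite[Corollary 6.13]{GT}, $A$ is a direct summand of a module $A'$ which fits into an exact sequence $0\to P\to A'\to Y\to 0$, where $P$ is free and $Y$ is a transfinite extension of complexes $T[-n]$. Thus $Y$ is a dg-projective complex. The complex $PJ$ is a projective object of $\Modr J$, hence it is contractible. By \eqref{ext} the sequence splits, and $A'\cong P\oplus Y$.

It follows that $AJ$ is dg-projective. Its terms are countably generated, since it is a quotient of $J^{(\N)}$. The natural map
$$\Ext^1_{\widetilde R}(A,M)\to\Ext^1_J(AJ,MJ)$$
is an isomorphism, because it is so when $A$ is replaced by $P$ or by $Y$. Therefore $\CU$ consists of the complexes $X$ such that $\Hom_{\D(R)}(AJ,X[1])=0$ for all $A\in\CA_0$. As $\CU$ is closed under $[1]$, we obtain $\CU=\{AJ\mid A\in\CA_0\}^{\perp_{>0}}$.

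(2) The isomorphisms
\begin{equation}\label{adj}
\Hom(Y,T^+[n])\cong\Hom(T,Y^+[n])
\end{equation}
show that $\CV=\{Y\mid Y^+\in\CU\}$. Since $\CL$ is definable, the class $\CL'=\{N\mid N^+\in\CL\}$ of left $\widetilde R$-modules is definable, and $\CL=\{M\mid M^+\in\CL'\}$; see \cite[Section 3.4.2]{Pr}. The passage from $\widetilde R$-modules to complexes commutes with character duals and with products, so $\CL'=\{N\mid JN\in\CV\}$. We conclude that $\CV$ is closed under products and that $\CU=\{X\mid X^+\in\CV\}$. In particular $T^+\in\CV$.

Finally, if the groups in \eqref{adj} vanish for all $n$, then $Y^+=0$, hence $Y=0$. By Proposition \ref{criterion}, $T^+$ is cosilting.
\end{proof}

\section{A Family of Silting Objects}

From now on $k$ is a field. Consider the quiver with set of vertices $\N$ which has $j+1$ arrows from $j+1$ to $j$, labelled $x_0,\dots,x_j$:
$$0\xleftarrow{\ x_0\ }1\xleftarrow{\ x_0,\,x_1\ }2\xleftarrow{\ x_0,\,x_1,\,x_2\ }3\longleftarrow\cdots.$$
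Let $\CR$ be the category of all representations $X=(X_j)$ of this quiver over $k$ in which consecutive arrows with different labels compose to zero:
$$x_ax_b=0\quad\text{for }a\neq b.$$
It is the module category of a ring with enough idempotents. We will use three families of objects of $\CR$.
\begin{enumerate}[(a)]
\item The projective object $P_j$, with $\Hom(P_j,X)=X_j$. It has a basis formed by a generator $p_j$ at the vertex $j$ and by the elements $x_a^{j-i}p_j$ at the vertex $i$, where $a\leq i<j$.
\item The object $Z_a$, for $a\in\N$. It has one basis element $z_{a,j}$ at each vertex $j\geq a$. The action is given by $x_az_{a,j+1}=z_{a,j}$, and arrows with other labels act as zero.
\item The cokernel $K_j$ of the homomorphism $P_j\to\bigoplus_{a\leq j}Z_a$ which sends $p_j$ to $\sum_{a\leq j}z_{a,j}$.
\end{enumerate}
The homomorphism in (c) sends $x_a^{j-i}p_j$ to $z_{a,i}$ for $a\leq i<j$. So it is injective, and we have an exact sequence
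\begin{equation}\label{PZK}
0\to P_j\to\bigoplus_{a\leq j}Z_a\to K_j\to 0.
\end{equation}
We put $K=\bigoplus_jK_j$.

\begin{definition}
An object $X$ of $\CR$ is {\sl divisible} if $X_j=\sum_{a\leq j}x_aX_{j+1}$ for all $j$.
\end{definition}

The divisible objects are closed under direct sums and quotients. All $Z_a$ are divisible, hence so is $K$.

\begin{lemma}\label{orth}
The objects $Z_a$ and $K$ have projective dimension at most $1$. For $X\in\CR$ the following are true:
\begin{enumerate}[{\rm (1)}]
\item $\Ext^1(K,X)=0$ if and only if $X$ is divisible. In this case $\Ext^1(Z_a,X)=0$ for all $a$.
\item $\Hom(K,X)=0=\Ext^1(K,X)$ if and only if $X\cong\bigoplus_aV_a\otimes_kZ_a$ for some vector spaces $V_a$. In this case $V_a\cong\Hom(Z_a,X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\geq a$, the map $P_j\to P_{j+1}$ given by $p_j\mapsto x_ap_{j+1}$ kills the basis elements $x_b^np_j$ with $b\neq a$ and $n>0$, and it sends $x_a^np_j$ to $x_a^{n+1}p_{j+1}$. Hence $Z_a$ is the direct limit of $P_a\to P_{a+1}\to\cdots$, and it has a projective resolution
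$$0\to\bigoplus_{j\geq a}P_j\to\bigoplus_{j\geq a}P_j\to Z_a\to 0.$$
Together with \eqref{PZK}, this gives the bound on projective dimensions. It also identifies $\Hom(Z_a,X)$ and $\Ext^1(Z_a,X)$ with $\varprojlim$ and $\varprojlim^1$ of the tower
\begin{equation}\label{tower}
X_a\xleftarrow{\ x_a\ }X_{a+1}\xleftarrow{\ x_a\ }X_{a+2}\longleftarrow\cdots.
\end{equation}

Let $\varepsilon:\bigoplus_a\Hom(Z_a,X)\otimes_kZ_a\to X$ be the evaluation map. Its component at the vertex $j$ is the map $\varepsilon_j$ in the following exact sequence, induced by \eqref{PZK}:
\begin{multline}\label{long}
0\to\Hom(K_j,X)\to\bigoplus_{a\leq j}\Hom(Z_a,X)\overset{\varepsilon_j}\longrightarrow X_j\\
\to\Ext^1(K_j,X)\to\bigoplus_{a\leq j}\Ext^1(Z_a,X)\to 0.
\end{multline}

(1) If $\Ext^1(K,X)=0$, then $\varepsilon$ is surjective, so $X$ is divisible. Conversely, let $X$ be divisible. For $j\geq a$ the relations give
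$$x_aX_{j+1}=\sum_{b\leq j+1}x_ax_bX_{j+2}=x_a(x_aX_{j+2}).$$
So the tower \eqref{tower} satisfies the Mittag-Leffler condition, and its stable image in $X_j$ is $x_aX_{j+1}$. It follows that $\Ext^1(Z_a,X)=0$ and that $\varepsilon_j$ maps $\Hom(Z_a,X)$ on $x_aX_{j+1}$. Hence $\varepsilon_j$ is surjective, and \eqref{long} gives $\Ext^1(K_j,X)=0$.

(2) If both groups vanish, then $\varepsilon$ is an isomorphism by \eqref{long}. Conversely, let $X=\bigoplus_aV_a\otimes_kZ_a$. The inverse limit of \eqref{tower} is $V_a$, so $\varepsilon$ is an isomorphism and $\Hom(K,X)=0$. Since $X$ is divisible, $\Ext^1(K,X)=0$ by (1).
\end{proof}

For a function $h:\N\to\N$ we consider the object
$$T_h=K\oplus\bigoplus_{a\in\N}Z_a[-h(a)]$$
of $\D(\CR)$, and we put $\CU_h=T_h^{\perp_{>0}}$.

\begin{proposition}\label{family}
The object $T_h$ is silting in $\D(\CR)$. A complex $X$ belongs to $\CU_h$ if and only if
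\begin{enumerate}[{\rm (a)}]
\item $H^0(X)$ is divisible, and
\item for every $n>0$, the object $H^n(X)$ is a direct sum of copies of objects $Z_a$ with $h(a)\geq n$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $M\in\CR$ has projective dimension at most $1$, then for every complex $X$ there is an exact sequence
$$0\to\Ext^1(M,H^{n-1}(X))\to\Hom(M,X[n])\to\Hom(M,H^n(X))\to 0.$$
Take $M=K$. By Lemma \ref{orth}, we have $X\in K^{\perp_{>0}}$ if and only if $H^0(X)$ is divisible and, for each $n>0$, there is an isomorphism $H^n(X)\cong\bigoplus_aV_{a,n}\otimes_kZ_a$.

For such an $X$ and for $n>0$, the object $H^{n-1}(X)$ is divisible. Taking $M=Z_a$, we obtain $\Hom(Z_a,X[n])\cong V_{a,n}$. Hence $X$ lies in $(Z_a[-h(a)])^{\perp_{>0}}$ if and only if $V_{a,n}=0$ for all $n>h(a)$. This proves the description of $\CU_h$.

The conditions (a) and (b) are preserved by coproducts and are satisfied by $T_h$. If $\Hom(T_h,X[n])=0$ for all $n\in\Z$, then \eqref{PZK} gives $H^n(X)_j=\Hom(P_j,X[n])=0$ for all $n$ and $j$. By Proposition \ref{criterion}, $T_h$ is silting.
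\end{proof}

We are interested in the case when $h$ is unbounded. Then $T_h$ is not bounded above, but this can be corrected by changing the generators of $\D(\CR)$. Let $S_j$ be the simple object at the vertex $j$, and put $G_j=S_j[-j]$.

\begin{lemma}\label{koszul}
\begin{enumerate}[{\rm (1)}]
\item $G_j$ is isomorphic in $\D(\CR)$ to a complex concentrated in degrees $0,\dots,j$, whose term of degree $i$ is a finite direct sum of copies of $P_i$.
\item The objects $G_j$ form a set of compact generators of $\D(\CR)$, and we have $\Hom(G_j,G_i[n])=0$ for all $i,j$ and all $n\neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $a\leq i$, let $U_{a,i}$ be the subobject of $Z_a$ with basis $z_{a,a},\dots,z_{a,i}$. In particular, $U_{j,j}=S_j$. The basis of $P_i$ shows that $p_i\mapsto z_{a,i}$ induces an exact sequence
$$0\to\bigoplus_{b\leq i-1,\ b\neq a}U_{b,i-1}\to P_i\to U_{a,i}\to 0.$$
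By induction, $S_j$ has a projective resolution whose $n$-th term is a finite direct sum of copies of $P_{j-n}$ for $n\leq j$, and is zero for $n>j$.

(2) By (1), each $G_j$ is compact, and $\Hom(G_j,S_i[m])=0$ unless $m=-i$. The objects $G_j$ generate $\D(\CR)$ because every $P_j$ has finite length.
\end{proof}

\section{Silting Objects Need Not Be of Finite Type}

Let $\Gamma=\bigoplus_{i,j}\Hom(G_j,G_i)$, with composition as multiplication. It is a $k$-algebra of countable dimension with enough idempotents $e_j=1_{G_j}$. We have
$$e_j\Gamma e_j=k,\qquad e_i\Gamma e_j=\Hom(S_j,S_i[j-i])=0\quad\text{for }i>j.$$
Fix a non-empty set $\Omega$. Let $I$ be the ring of all $\Omega\times\Omega$ matrices over $\Gamma$ with finitely many non-zero entries. It has enough idempotents $f_{\omega,j}$, where $f_{\omega,j}$ is the matrix whose only non-zero entry is $e_j$ in the position $(\omega,\omega)$.

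We recall Keller's Morita theorem \cite[Section 9.2]{Ke}. If a set of compact generators of the derived category of a small $k$-linear category has no morphisms in non-zero degrees, then this derived category is equivalent to the derived category of modules over the full subcategory formed by the generators, and the generators correspond to the representable modules. We apply this to the objects $G_j$, each repeated $\Omega$ times. By Lemma \ref{koszul}(2) we obtain a triangle equivalence
$$F:\D(\CR)\to\D(I)$$
such that $F(G_j)\cong f_{\omega,j}I$. Consequently,
\begin{equation}\label{cohom}
H^n(F(X))f_{\omega,j}\cong\Hom(G_j,X[n]).
\end{equation}

\begin{lemma}\label{bounds}
Let $h:\N\to\N$ be a function such that $h(a)\in\{a,a+1\}$ for all $a$.
\begin{enumerate}[{\rm (1)}]
\item $F(\CU_h)\subseteq\D^{\leq 1}$.
\item For every $a$ we have $Z_a[-a]\in\CU_h$ and $F(Z_a[-a])\in\D^{\leq 0}$.
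\item The module $M_a=H^0(F(Z_a[-a]))$ satisfies $M_af_{\omega,a}\neq 0$, and $M_af_{\omega,j}=0$ for $j<a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Hom(P_i[-i],X[n])=H^{n+i}(X)_i$. By Lemma \ref{koszul}(1) and \eqref{cohom}, for every integer $c$ we obtain the implication
$$H^n(X)_i=0\text{ whenever }n>i+c\quad\Longrightarrow\quad F(X)\in\D^{\leq c}.$$

(1) Let $X\in\CU_h$ and $n>i+1$. By Proposition \ref{family}, $H^n(X)$ is a direct sum of objects $Z_a$ with $a+1\geq h(a)\geq n$. For these we have $a>i$, so they vanish at the vertex $i$. Hence the implication applies with $c=1$.

(2) Since $h(a)\geq a$, Proposition \ref{family} gives $Z_a[-a]\in\CU_h$. Moreover, $H^n(Z_a[-a])_i\neq 0$ only if $n=a\leq i$, so the implication applies with $c=0$.

(3) By \eqref{cohom}, $M_af_{\omega,j}\cong\Hom(S_j,Z_a[j-a])$. This is zero for $j<a$. It is non-zero for $j=a$, because $z_{a,a}$ spans a subobject isomorphic to $S_a$.
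\end{proof}

\begin{theorem}\label{main}
Let $R$ be any ring which contains $I$ as a two-sided ideal, and let $h:\N\to\N$ be a function such that $h(a)\in\{a,a+1\}$ for all $a$. Then
$$T=F(T_h)\oplus(R/I)[-2]$$
is a silting object in $\D(R)$ which is not of finite type. Different functions $h$ give inequivalent silting objects.
\end{theorem}

\begin{proof}
Put $\CU=T^{\perp_{>0}}$. We first prove that
\begin{equation}\label{class}
\CU=\{X\in\D^{\leq 2}\mid F^{-1}(XI)\in\CU_h\}.
\end{equation}
By Lemma \ref{ideal}(3), a complex $X$ lies in $F(T_h)^{\perp_{>0}}$ if and only if $F^{-1}(XI)\in\CU_h$. Suppose that this holds. Then $XI\in\D^{\leq 1}$ by Lemma \ref{bounds}(1). Since $I=\bigoplus f_{\omega,j}R$, it follows that
$$\Hom(I,X[n])\cong\prod_{\omega,j}H^n(X)f_{\omega,j}=0\quad\text{for }n\geq 2.$$
The exact sequence
\begin{equation}\label{top}
\Hom(I,X[n-1])\to\Hom(R/I,X[n])\to H^n(X)\to\Hom(I,X[n])
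\end{equation}
now gives $\Hom(R/I,X[n])\cong H^n(X)$ for $n\geq 3$. So $X$ lies in $((R/I)[-2])^{\perp_{>0}}$ if and only if $X\in\D^{\leq 2}$, and \eqref{class} is proved.

By \eqref{class} and Proposition \ref{family}, the class $\CU$ is closed under coproducts. It contains $T$, since $TI\cong F(T_h)$ and $F(T_h)\in\D^{\leq 1}$. Suppose that $\Hom(T,X[n])=0$ for all $n\in\Z$. Then $XI=0$ in $\D(I)$, because $T_h$ is silting. Hence the outer terms of \eqref{top} vanish for all $n$, and $H^n(X)\cong\Hom(R/I,X[n])=0$. By Proposition \ref{criterion}, $T$ is silting.

The object $F(Z_a[-a-1])$ belongs to $\CU$ if and only if $h(a)=a+1$. So $\CU$ determines $h$, which proves the last statement.

Next we verify the hypothesis of Proposition \ref{obstruction}. Let $Y$ be a simple left $R$-module. If $IY=0$, we take $X=R/I$. It lies in $\CU\cap\D^{\leq 0}$ by \eqref{class}, and $X\otimes_RY\cong Y\neq 0$.

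Otherwise $IY=Y$. Let $N$ be the ideal of $I$ formed by the matrices with entries in $\bigoplus_{i<j}e_i\Gamma e_j$. Every element of $N$ involves only finitely many idempotents $e_j$, hence it is nilpotent. Moreover, $N=INI$ is an ideal of $R$. So $N$ is contained in the Jacobson radical of $R$, and $NY=0$.

The ring $I/N$ is a direct sum, indexed by $j\in\N$, of rings of $\Omega\times\Omega$ matrices over $k$ with finitely many non-zero entries. Therefore, for every $M\in\Modr I$ and every $\omega\in\Omega$, we have
$$M\otimes_RY\cong(M/MN)\otimes_{I/N}Y\cong\bigoplus_j(M/MN)f_{\omega,j}\otimes_kf_{\omega,j}Y.$$
Choose $\omega$ and $a$ with $f_{\omega,a}Y\neq 0$, and take $X=F(Z_a[-a])$. By Lemma \ref{bounds}(2) and \eqref{class}, we have $X\in\CU\cap\D^{\leq 0}$, and $H^0(X)=M_a$. Since $Nf_{\omega,a}\subseteq\sum_{\omega'}\sum_{j<a}f_{\omega',j}I$, Lemma \ref{bounds}(3) gives $M_aNf_{\omega,a}=0$ and $M_af_{\omega,a}\neq 0$. Hence $M_a\otimes_RY\neq 0$, as required.

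If $T$ were of finite type, Proposition \ref{obstruction} would give $\D^{\leq 0}\subseteq\CU$. In particular, $\CU$ would contain the module $f_{\omega,0}I\cong F(S_0)$, and we would get $S_0\in\CU_h$. This contradicts Proposition \ref{family}(a), because $S_0$ is not divisible.
\end{proof}

\begin{example}
The smallest ring to which the theorem applies is $R=k\oplus\Gamma$, obtained by taking $|\Omega|=1$ and adjoining an identity. By Koszul duality \cite[Theorem 2.10.1]{BGS}, applied to the full subquivers with vertices $0,\dots,n$, the algebra $\Gamma$ is given by the quiver
$$0\xrightarrow{\ y_0\ }1\xrightarrow{\ y_0,\,y_1\ }2\xrightarrow{\ y_0,\,y_1,\,y_2\ }3\longrightarrow\cdots$$
with the relations $y_ay_a=0$. This presentation is not used in the proofs.
\end{example}

The usual construction of matrix units from a one-sided inverse gives a finitely generated example.

\begin{corollary}\label{affine}
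For every field $k$ there is a $k$-algebra $R$, generated by three elements, such that $\D(R)$ contains $2^{\aleph_0}$ pairwise inequivalent silting objects which are not of finite type.
\end{corollary}

\begin{proof}
Take $\Omega=\N$, and let $(\gamma_n)_{n\in\N}$ be a basis of $\Gamma$. The ring $I$ is an ideal of the algebra of all row- and column-finite $\N\times\N$ matrices over $k\oplus\Gamma$. Denote the matrix units by $E_{m,n}$, and let $R$ be the subalgebra generated by
$$s=\sum_nE_{n+1,n},\qquad t=\sum_nE_{n,n+1},\qquad g=\sum_n\gamma_nE_{n,n}.$$
Then $R$ contains $E_{m,n}=s^m(1-st)t^n$ and $\gamma_nE_{p,q}=E_{p,n}gE_{n,q}$. So $I$ is an ideal of $R$, and Theorem \ref{main} applies.
\end{proof}

By \cite{AH}, the character dual of a silting object of finite type is a cosilting object with a compactly generated $t$-structure. Theorem \ref{countable} shows that the dual is cosilting without any hypothesis. Compact generation, however, can be lost.

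\begin{corollary}\label{dual}
Let $T$ be as in Theorem {\rm\ref{main}}. Then $T^+$ is a cosilting object in $\D(R^{\mathrm{op}})$ whose $t$-structure is not compactly generated.
\end{corollary}

\begin{proof}
By Theorem \ref{countable}, $T^+$ is cosilting, and $T^{\perp_{>0}}=\{X\mid X^+\in\CV\}$, where $\CV={}^{\perp_{>0}}(T^+)$. Suppose that $\CV=\CS^{\perp_0}$ for a set $\CS$ of compact objects. For $C\in\CS$, the object $C^*=\mathbf{R}\Hom_R(C,R)$ is compact, and $\Hom(C,X^+)\cong\Hom(C^*,X)^+$. Hence $T^{\perp_{>0}}=\{C^*\mid C\in\CS\}^{\perp_0}$, in contradiction with Theorem \ref{main}.
\end{proof}

\begin{remark}
Every ring in Theorem \ref{main} is non-commutative and contains infinitely many orthogonal idempotents. Our construction does not decide the finite type problem within the classes of commutative rings, noetherian rings or finite-dimensional algebras.
\end{remark}

\end{document}
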